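# A Sharp Square-Root Law for Stochastic Online Metric Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online metric matching with $n$ servers and $n$ i.i.d. requests in an arbitrary finite metric space. For a known request distribution, we show that Fair-Bias and SOAR are $(1+\pi)$-competitive; the best previous ratio was $11$. For an unknown distribution, we show that Empirical-Fair-Bias is $7$-competitive; the best previous ratio was $45$. As $n\to\infty$, our bounds fall below $3.83$ and $6.03$. The analysis gives the exact ratio of SOAR in two standard settings: $1+\pi/2$ when requests are uniform on the servers, and asymptotically $2$ when the servers are also i.i.d. We also raise the lower bound for all online algorithms from $e/2$ to $1/\ln 2$.

## 1. Introduction

Let $(X,d)$ be a finite metric space containing a set $S$ of $n$ labelled servers, which may share locations. Requests $r_1,\dots,r_n$ are drawn independently from a distribution $D$. Each must be matched to a free server on arrival, at a cost equal to their distance.

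Write $M(A,R)$ for the minimum cost of a perfect matching between lists $A$ and $R$ of equal size, and put $\mathrm{OPT}=\mathbb E\,M(S,(r_1,\dots,r_n))$. An algorithm is $C$-competitive if its expected cost is at most $C\cdot\mathrm{OPT}$.

Let $W$ be the earth mover's distance and $U_A$ the uniform distribution on a list $A$. Thus $M(A,R)=|A|\,W(U_A,U_R)$. Put
$$\delta=W(U_S,D).$$

We analyse three existing algorithms. Suppose $r_t$ arrives when the set of free servers is $A$.

- **Fair-Bias** ([GGPW19], in the form of [FMV26]) takes an optimal transport plan between $U_A$ and $D$. It samples a server from this plan conditioned on $r_t$.
- **SOAR** [CKKZ26] draws $|A|-1$ simulated requests from $D$, shuffles them with $r_t$, and matches the list optimally to $A$. It keeps only the edge of $r_t$.
- **Empirical-Fair-Bias** [FMV26] is Fair-Bias with $D$ replaced by $\hat D_t=U_{(r_1,\dots,r_t)}$. The plan depends only on $(A,\hat D_t)$, so no knowledge of $D$ is needed.

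Denote their expected costs by $\mathrm{FB}$, $\mathrm{SOAR}$ and $\mathrm{EFB}$.

### Previous results

Gupta, Guruganesh, Peng and Wajc [GGPW19] proved the ratio $O((\log\log\log n)^2)$. Three concurrent papers then obtained constants.

- Fakcharoenphol, Manurangsi and Vajanopath [FMV26] proved that Fair-Bias and Empirical-Fair-Bias are $O(1)$-competitive, with constants above $10^4$.
- Fan and Kang [FK26] proved the ratio $700$ for $D=U_S$ and $1401$ for known $D$. With Harada's reduction [Har26], they obtained $4201$ for unknown $D$. They also proved a square-root bound on the cost of one step, with an unspecified constant.
- Bansal, Gollapudi, Jabbarzade, Panigrahi, Purohit and Roghani [BGJ+26] proved the best previous bounds, listed below. They mention further improvements, without stating values or proofs.

| Setting | [BGJ+26] | This paper |
|---|---|---|
| Known $D$ | $11$ | $1+\pi<4.15$; below $3.83$ for large $n$ |
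| Unknown $D$ | $45$ | $7$; below $6.03$ for large $n$ |
| $D=U_S$ | $11$ | $1+\pi/2<2.58$, tight for SOAR |
| Servers i.i.d. from $D$ | $5$ | $2+o(1)$, tight for SOAR |
| Lower bound for known $D$, as $n\to\infty$ | $e/2\approx1.359$ | $1/\ln2\approx1.443$ |

### New results

In the following statements, $o(1)$ tends to zero as $n\to\infty$, uniformly over all instances.

**Theorem 1.** For every instance,
$$\mathrm{FB}\le\mathrm{SOAR}\le\mathrm{OPT}+\tfrac\pi2(\mathrm{OPT}+n\delta),\qquad \mathrm{EFB}\le\mathrm{OPT}+3(\mathrm{OPT}+n\delta).$$
Since $n\delta\le\mathrm{OPT}$, Fair-Bias and SOAR are $(1+\pi)$-competitive and Empirical-Fair-Bias is $7$-competitive. Over instances with $D=U_S$, the supremum of $\mathrm{SOAR}/\mathrm{OPT}$ is exactly $1+\pi/2$.

**Theorem 2.** Suppose the servers are also drawn i.i.d. from $D$, and both costs are averaged over the servers. Then SOAR is $(2+o(1))$-competitive, and the constant $2$ is best possible for SOAR.

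**Theorem 3.** For every instance,
$$\mathrm{FB}\le\mathrm{SOAR}\le\Big(\sqrt3+\tfrac{2\pi}3+o(1)\Big)\mathrm{OPT},\qquad \mathrm{EFB}\le\Big(4\sqrt3+\tfrac{2\pi}3-3+o(1)\Big)\mathrm{OPT}.$$

**Theorem 4.** Even for known $D$, no online algorithm has competitive ratio below $(1-1/n)/\ln2$.

We do not determine the optimal ratio over all algorithms, and we do not claim that the bounds for general $D$ are tight.

### Method

Bansal et al. show that repeatedly duplicating random points on one side of the matching cannot increase the expected cost per edge. We start from the fact that it preserves this cost *exactly*.

We then add two copies of a request at once and bound the resulting cost by the triangle inequality. This gives a two-parameter family of inequalities containing unknown error terms. With suitable weights, the error terms telescope. What remains is a sharp bound on how fast the cost per edge can grow as the instance shrinks.

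## 2. Reduction to offline costs

Let $A_k$ be a uniformly random $k$-subset of $S$, independent of all requests. Define
$$c_k=\tfrac1k\,\mathbb E\,M(A_k,(r_1,\dots,r_k)),\qquad \Delta_i=c_i-c_{i+1},\qquad N=n-1.$$
Then $\mathrm{OPT}=nc_n$. Convexity of $W$ gives $\delta\le c_n$. The case $n=1$ is trivial, so assume $n\ge2$.

Each of the three algorithms removes a uniformly random free server at every step. This yields the following known formulas:
$$\mathrm{SOAR}=\sum_{k=1}^nc_k,\qquad \mathrm{FB}=\sum_{k=1}^n\mathbb E\,W(U_{A_k},D),\qquad \mathrm{EFB}=\sum_{t=1}^n\mathbb E\,W(U_{A_{n+1-t}},\hat D_t).$$
In the last formula, $A_{n+1-t}$ and $\hat D_t$ are independent. The first formula is from [CKKZ26, YY26]; see [BGJ+26, Lemma 6]. The other two are [FMV26, Lemmas 3.3 and 6.2].

By Jensen's inequality, $\mathbb E\,W(U_{A_k},D)\le c_k$. Subsampling both lists to size $\min(k,t)$ and applying Jensen's inequality also gives $\mathbb E\,W(U_{A_k},\hat D_t)\le c_{\min(k,t)}$. Substituting $c_k=c_n+\sum_{i=k}^N\Delta_i$, we obtain
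$$\mathrm{FB}\le\mathrm{SOAR}=nc_n+\sum_{i=1}^Ni\,\Delta_i,\qquad \mathrm{EFB}\le nc_n+\sum_{i=1}^N\min(2i,n)\,\Delta_i.\tag{1}$$

## 3. Duplicating requests

We write $R+r$ for a list with one entry added and $A-s$ for a list with one entry removed. Sums over lists count multiplicity. We use König's theorem that a regular bipartite multigraph decomposes into perfect matchings.

**Lemma 5.** If $|R|=m\ge1$ and $|A|=m+1$, then
$$\sum_{s\in A}M(A-s,R)=\sum_{r\in R}M(A,R+r).$$

*Proof.* Consider bipartite multigraphs between $A$ and the entries of $R$ in which every server has degree $m$ and every request has degree $m+1$. We show that both sides equal the minimum cost of such a multigraph.

On either side, the union of the optimal matchings is such a multigraph, once each copied request is identified with its original. So both sides are at least the minimum.

Conversely, take a multigraph of minimum cost.

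- Add a dummy request, joined once to every server at cost zero. The result is $(m+1)$-regular. Decomposing it gives one matching of $A-s$ to $R$ for each $s\in A$.
- Alternatively, detach one edge from each request and attach it to a dummy request, keeping its cost. The result is $m$-regular. Decomposing it gives one matching of $A$ to $R+r$ for each $r\in R$.

So both sides are at most the minimum. ∎

For $1\le k\le j$, define a random list $R_{k,j}$ as follows. Draw $k$ independent points from $D$. Independently choose a uniform composition $(y_1,\dots,y_k)$ of $j$ into $k$ positive parts; there are $\binom{j-1}{k-1}$ of these. Take $y_l$ copies of the $l$-th point. These lists are always independent of the server subsets.

**Lemma 6.** (a) $\Delta_i\ge0$ for all $i$. (b) For $1\le k\le j\le n$, we have $\mathbb E\,M(A_j,R_{k,j})=jc_k$.

The inequality "$\le$" in (b) is the analogue of the average-cost lemma [BGJ+26, Lemma 8]. We need equality.

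*Proof.* (a) Take lists $A,R$ of size $i+1$. The union of the optimal matchings of $A-s$ to $R-r$, over all pairs $(s,r)$, is $i(i+1)$-regular. Its cost is therefore at least $i(i+1)M(A,R)$. Taking expectations gives $c_i\ge c_{i+1}$.

(b) The case $j=k$ is the definition of $c_k$. Duplicating a uniformly random entry of $R_{k,j}$ produces the law of $R_{k,j+1}$. Indeed, a composition $y$ of $j+1$ arises with probability proportional to $\sum_l(y_l-1)=j+1-k$, which does not depend on $y$. Lemma 5 now gives
$$(j+1)\,\mathbb E\,M(A_j,R_{k,j})=j\,\mathbb E\,M(A_{j+1},R_{k,j+1}),$$
and the claim follows by induction. ∎

## 4. The key inequality

For $2\le k\le j\le n$, let $r\sim D$ be a fresh request and define
$$F_{k,j}=\mathbb E\,M(A_j,R_{k-1,j-1}+r),$$
$$P_{k,j}=F_{k,j}-(j-1)c_{k-1}+\delta,\qquad Q_{k,j}=F_{k,j}-jc_k.$$
The unknown quantity $F_{k,j}$ cancels in the difference:
$$P_{k,j}-Q_{k,j}=c_k+\delta-(j-1)\Delta_{k-1}.\tag{2}$$

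**Lemma 7.** Let $2\le k\le j\le n$.

1. If $k=2$ or $j=n$, then $P_{k,j}\ge0$.
2. If $j\le k+1$, then $Q_{k,j}=0$.
3. If $j\ge k+2$, then
$$\frac{k(k-1)}{(j-k)(j-k-1)}\,Q_{k,j}\le\frac n{n-j+1}\,P_{k+1,j-1}.$$

*Proof.* If $j\le k+1$, then $R_{k-1,j-1}+r$ and $R_{k,j}$ have the same law as multisets. Lemma 6(b) then gives part 2.

*Step 1: move the fresh request to a server.* Let $R=R_{k-1,j-1}$, and let $s$ be an independent uniform server of $S$. The function $u\mapsto M(A_j,R+u)$ is $1$-Lipschitz, so
$$P_{k,j}\ge\mathbb E\,M(A_j,R+s)-(j-1)c_{k-1}.$$

If $s\in A_j$, then $M(A_j,R+s)\ge M(A_j-s,R)$, by shortcutting the edges that meet at $s$. Conditioned on $s\in A_j$, the right side has mean $(j-1)c_{k-1}$ by Lemma 6(b). For $j=n$ this proves $P_{k,n}\ge0$.

For $j<n$, the event $s\notin A_j$ has probability $(n-j)/n$. Conditioned on it, $A_j+s$ is a uniform $(j+1)$-subset and $s$ is uniform within it. Applying these facts with $(k+1,j-1)$ in place of $(k,j)$ gives
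$$\mathbb E\,M(A_j-s,R_{k,j-2}+s)\le(j-2)c_k+\frac n{n-j+1}P_{k+1,j-1}.\tag{3}$$
Here $1\le k\le j-2$ and $j\le n$, and $s$ is uniform in $A_j$.

*Step 2: add two copies of a request.* Let $1\le k\le j-2$ and $j\le n$, and now put $R=R_{k,j-2}$. Choose a uniform $(j-2)$-subset $A'$ of $A_j$ and match it optimally to $R$. If $r\in R$ has partner $s\in A'$, then
$$M(A_j,R+r+r)\le d(r,s)+M(A_j-s,R+r)\le2d(r,s)+M(A_j-s,R+s).$$
Summing over $r$ gives
$$\sum_{r\in R}M(A_j,R+r+r)\le2M(A',R)+\sum_{s\in A'}M(A_j-s,R+s).$$
Take expectations, using Lemma 6(b) and (3):
$$\mathbb E\sum_{r\in R}\big[M(A_j,R+r+r)-jc_k\big]\le(j-2)\,\frac n{n-j+1}P_{k+1,j-1}.\tag{4}$$

*Step 3: evaluate the left side of (4).* For a composition $y$ of $j$ into $k$ positive parts, let $h(y)$ be the expected matching cost with multiplicities $y$, minus $jc_k$. Lemma 6(b) says that $\sum_yh(y)=0$.

The composition $y$ arises by adding two copies of the $l$-th point only if $y_l\ge3$. In that case there are $y_l-2$ choices of the entry $r$. So the left side of (4) equals
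$$\binom{j-3}{k-1}^{-1}\sum_yh(y)\sum_{l=1}^k(y_l-2)^+.$$
Now
$$\sum_l(y_l-2)^+=j-2k+\#\{l:y_l=1\},$$
and the constant $j-2k$ contributes nothing because $\sum_yh(y)=0$.

If $k=1$, no part equals $1$, so the left side of (4) is zero. Hence $P_{2,j-1}\ge0$ for $3\le j\le n$, which completes part 1.

If $k\ge2$, then for each $l$ there are $\binom{j-2}{k-2}$ compositions with $y_l=1$. The average of $h$ over them is $Q_{k,j}$. The left side of (4) is therefore
$$k\binom{j-2}{k-2}\binom{j-3}{k-1}^{-1}Q_{k,j}=(j-2)\,\frac{k(k-1)}{(j-k)(j-k-1)}\,Q_{k,j}.$$
This proves part 3. ∎

**Proposition 8.** For $t>0$, put $x=t/(n+t)$ and $z=t^2/(n+t)=nx^2/(1-x)$. Then
$$\sum_{i=1}^N\frac{z^i}{i!\,(i-1)!\,(N-i)!}\Big[c_{i+1}+\delta-\big(i+(N-i)x\big)\Delta_i\Big]\ge0.\tag{5}$$

*Proof.* For $2\le k\le j\le n$, set
$$w_{k,j}=\frac{t^{k+j}\,n^{-j}}{(n-j)!\,(j-k)!\,(k-1)!\,(k-2)!}.$$
Part 3 of Lemma 7 says exactly that
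$$w_{k,j}Q_{k,j}\le w_{k+1,j-1}P_{k+1,j-1}.$$

Sum $w_{k,j}(P_{k,j}-Q_{k,j})$ along a line on which $k+j$ is constant, in increasing order of $k$. The first pair has $k=2$ or $j=n$, so its $P$-term is nonnegative. The last pair has $j\le k+1$, so its $Q$-term vanishes. Every other $Q$-term is at most the next $P$-term. Thus each line has a nonnegative sum, and (2) gives
$$\sum_{k=2}^n\sum_{j=k}^nw_{k,j}\big[c_k+\delta-(j-1)\Delta_{k-1}\big]\ge0.$$

For fixed $k$, the binomial theorem gives
$$\sum_{j=k}^nw_{k,j}=\frac{(1+t/n)^n\,z^k}{(n-k)!\,(k-1)!\,(k-2)!}.$$
Under these weights, once normalized, $j-k$ has law $\mathrm{Bin}(n-k,x)$. Substituting $i=k-1$ and dividing by $z(1+t/n)^n$ gives (5). ∎

For intuition, the weights in (5) concentrate near $i=xn$. So (5) is a smoothed form of the differential inequality $-x(2-x)\,c'(x)\le c(x)+\delta$. In the case of equality, $c(x)+\delta$ is proportional to
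$$\kappa(x)=\sqrt{\frac{2-x}x},\qquad\text{where}\qquad\int_0^x\kappa=\arccos(1-x)+\sqrt{x(2-x)}.\tag{6}$$
This is the square-root law of the title. In particular, $\int_0^1\kappa=1+\pi/2$.

## 5. The upper bounds in Theorem 1

### Averaging the key inequality

As $t$ ranges over $(0,\infty)$, so does $z$. We may therefore regard $x$ as a function of $z$.

Let $\mathbb E_i$ denote expectation over independent unit-scale gamma variables $G_1,G_2,G_3$ with shapes $i+1$, $i$ and $N-i+1$. Set $z=G_1G_2/G_3$. For a nonnegative function $\phi(G_1,G_2,G_3)$ of at most polynomial growth, define
$$a_i=\mathbb E_i[\phi],\qquad b_i=\mathbb E_i\big[\phi\cdot(i+(N-i)x)\big].$$

Substitute $z=g_1g_2/g_3$ in (5) and multiply by $g_2^{-1}g_3^Ne^{-g_1-g_2-g_3}$. The weight of the $i$-th term becomes exactly the joint density of $(G_1,G_2,G_3)$ under $\mathbb E_i$. Multiplying by $\phi$ and integrating gives
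$$\sum_ib_i\Delta_i\le\sum_ia_i(c_{i+1}+\delta).$$
Since $c_{l+1}=c_n+\sum_{i>l}\Delta_i$, this is equivalent to
$$\sum_{i=1}^N\Big(b_i-\sum_{l<i}a_l\Big)\Delta_i\le(c_n+\delta)\sum_{i=1}^Na_i.\tag{7}$$

For an integer $m\ge0$ and $1\le i\le N$, put
$$p_m(i)=\prod_{l=0}^{m-1}\frac{i+l}{N+l}\in(0,1].$$

**Lemma 9.** For every integer $m\ge0$,
$$\sum_{i=1}^Np_m(i)\Big[(2m+1)(i-1)+(m+1)-(m+1)\frac{i(i-1)}N\Big]\Delta_i\le(N+m)(c_n+\delta).\tag{8}$$

*Proof.* Take $\phi=(m+1)G_2^m/\prod_{l=0}^{m-1}(N+l)$. Then
$$a_i=(m+1)p_m(i),\qquad\sum_{l<i}a_l=(i-1)p_m(i),\qquad\sum_{i=1}^Na_i=N+m.$$

Weighting by $\phi$ changes the shape of $G_2$ to $i+m$. Let $\mathbb E'$ denote expectation under the resulting probability law. We claim that $\mathbb E'x\ge(i-1)/N$.

This is clear for $i=1$. For $i\ge2$, use the function $q(x)=(1-x)/x^2=n/z$, which is convex and decreasing on $(0,1)$. Jensen's inequality gives
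$$q(\mathbb E'x)\le\mathbb E'\Big[\frac nz\Big]=\frac{(N+1)(N-i+1)}{i(i+m-1)}\le\frac{N(N-i+1)}{(i-1)^2}=q\Big(\frac{i-1}N\Big),$$
which proves the claim.

It follows that $b_i\ge a_i\big(2i-1-i(i-1)/N\big)$. Insert this in (7) and use $\Delta_i\ge0$. ∎

### Known distribution

Let
$$\alpha_m=\int_0^1(2y(1-y))^m\,dy=\frac{2^m(m!)^2}{(2m+1)!}.$$
Then $\alpha_0=1$, $\alpha_m\le2^{-m}$, and $(2m+3)\alpha_{m+1}=(m+1)\alpha_m$. Summing this recurrence over $m\ge0$ gives $\sum_mm\alpha_m=1$. Also,
$$\sum_m\alpha_m=\int_0^1\frac{dy}{1-2y+2y^2}=\frac\pi2.$$

Since $p_m(i)\,i/N\le p_{m+1}(i)$, the coefficient of $\Delta_i$ in (8) is at least
$$(i-1)\big[(2m+1)p_m(i)-(m+1)p_{m+1}(i)\big]+(m+1)p_m(i).$$
Multiply by $\alpha_m$ and sum over $m$. The bracket telescopes to $1$, and the last term contributes at least $1$. Hence
$$\sum_{i=1}^Ni\,\Delta_i\le\Big(\frac\pi2N+1\Big)(c_n+\delta)\le\frac\pi2\,n(c_n+\delta).\tag{9}$$
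Together with (1), this proves the bounds for Fair-Bias and SOAR.

### Unknown distribution

Add twice the case $m=0$ of (8) to $N/n$ times the case $m=1$. The right side becomes $3N(c_n+\delta)$.

Put $u=i/n$, so that $(i-1)/N=u-(1-u)/N$. The coefficient of $\Delta_i$ becomes $i\lambda$, where
$$\lambda=2+u-2u^2+\frac{2(1-u^2)}N-\frac1n.$$
We check that $\lambda\ge\min(2,1/u)$, using the identities
$$2+u-2u^2=2+u(1-2u)=\frac1u+\frac{(2u-1)(1-u^2)}u.$$

- If $u^2\le1/2$, then $2(1-u^2)/N\ge1/n$. The first identity handles $u\le1/2$ and the second handles $u\ge1/2$.
- If $u^2>1/2$, then $(2u-1)(1+u)\ge u$. Hence $(2u-1)(1-u^2)/u\ge1-u\ge1/n$, so $\lambda\ge1/u$.

Therefore $\sum_i\min(2i,n)\Delta_i\le3n(c_n+\delta)$. By (1), this proves the bound for Empirical-Fair-Bias. ∎

**Remark.** When $D=U_S$, the proof never uses symmetry of $d$. In that case the ratio $1+\pi/2$ also holds for directed distances satisfying the triangle inequality.

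## 6. Large instances

### The upper bound in Theorem 2

Let $k\tilde c_k$ be the expected optimal matching cost between two independent samples of size $k$ from $D$. Put
$$\tilde\Delta_i=\tilde c_i-\tilde c_{i+1},\qquad T_k=\sum_{l=1}^k\tilde c_l.$$
For i.i.d. servers, $\mathbb E_S\,c_k=\tilde c_k$. So $\tilde\Delta_i\ge0$, the expected cost of SOAR is $T_n$, and the expected optimum is $n\tilde c_n$.

Multiply (5) by $N!$, average over i.i.d. servers, and let the number of servers tend to infinity with $t$ fixed. Then $\mathbb E_S\,\delta\to0$ by the law of large numbers. The quantities $z^iN!/(N-i)!$ and $(N-i)x$ converge to $t^{2i}$ and $t$, and are bounded by these limits. All $c_k$ are bounded by the diameter. Dominated convergence gives, for every $t>0$,
$$\sum_{i\ge1}\frac{t^{2i}}{i!\,(i-1)!}(i+t)\tilde\Delta_i\le\sum_{i\ge1}\frac{t^{2i}}{i!\,(i-1)!}\,\tilde c_{i+1}.\tag{10}$$

Now fix $n$, and put $L=n+n^{2/3}$ and $\eta=n^{-1/3}$. Substitute $t=\sqrt{g_1g_2}$ in (10) and integrate against $g_2^{-1}e^{-g_1-g_2}\mathbf 1[g_2\le L]$. Write $\Gamma_s,\Gamma'_s$ for independent gamma variables of shape $s$. We obtain $\sum_ib_i\tilde\Delta_i\le\sum_ia_i\tilde c_{i+1}$, where now
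$$a_i=\Pr(\Gamma_i\le L),\qquad b_i=i\,a_i+\mathbb E\sqrt{\Gamma_{i+1}\Gamma'_i}\;\Pr(\Gamma_{i+1/2}\le L).$$

We use three facts about these coefficients.

- $\sum_ia_i=L$, the mean number of points of a unit-rate Poisson process in $[0,L]$.
- $\mathbb E\sqrt{\Gamma_{i+1}\Gamma'_i}\ge i-1$. For $i\ge2$ this follows from Jensen's inequality and $\mathbb E[1/(\Gamma_{i+1}\Gamma'_i)]=1/(i(i-1))$.
- For $i<n$, both probabilities are at least $\Pr(\Gamma_n\le L)$, which is at least $1-\eta$ by Chebyshev's inequality.

Since $a_i\le1$ and $\tilde c$ is nonincreasing, it follows that
$$(1-\eta)\sum_{i<n}(2i-1)\tilde\Delta_i\le L\tilde c_n+\sum_{i<n}(\tilde c_{i+1}-\tilde c_n)=L\tilde c_n+\sum_{i<n}(i-1)\tilde\Delta_i.$$
Thus $(1-2\eta)\sum_{i<n}i\tilde\Delta_i\le L\tilde c_n$, and
$$T_n=n\tilde c_n+\sum_{i<n}i\tilde\Delta_i\le(2+o(1))\,n\tilde c_n.\tag{11}$$
This is the upper bound in Theorem 2. ∎

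### A local form of the square-root law

We return to fixed servers.

**Lemma 10.** For fixed $0<a<b\le1$,
$$\sum_{an<k\le bn}(c_k-c_n)\le\Big(\int_a^b(\kappa-1)+o(1)\Big)\,n(c_n+\delta).$$

*Proof.* Let $f(y)$ be the length of $[a,b]\cap[0,y]$, and define
$$\Psi(y)=-\frac1{\kappa(y)}\int_0^yf\kappa',\qquad\psi=\Psi'.$$
Since $\kappa'/\kappa=-1/(y(2-y))$, we have
$$y(2-y)\psi(y)-\Psi(y)=f(y).$$
The function $\psi$ is continuous and nonnegative, and it vanishes on $[0,a]$. Integration by parts gives $\Psi(1)=\int_a^b(\kappa-1)$.

Apply (7) with $\phi=\psi(x)$. If $i/n\to y\in[0,1]$, then under $\mathbb E_i$ we have $z/n\to y^2/(1-y)\in[0,\infty]$ in probability, and hence $x\to y$ in probability. By passing to subsequences, $\max_i\mathbb E_i|x-i/n|\to0$.

Consequently, uniformly in $i$ and with $y=i/n$,
$$a_i=\psi(y)+o(1),\qquad\sum_{l<i}a_l=n\Psi(y)+o(1)\,i,\qquad b_i\ge ny(2-y)\psi(y)-o(1)\,i.$$
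For the last estimate, use $b_i\ge0$ when $y\le a$, and $n\le i/a$ otherwise.

By (9), the error terms contribute only $o(1)\,n(c_n+\delta)$ to (7). Hence
$$\sum_inf(i/n)\,\Delta_i\le(\Psi(1)+o(1))\,n(c_n+\delta).$$
The left side of the lemma is $\sum_i\#\{k:an<k\le\min(i,bn)\}\,\Delta_i$. This count is zero for $i\le an$, and is within $1$ of $nf(i/n)$ otherwise. So the rounding error is also absorbed by (9). ∎

### Proof of Theorem 3

We use the known comparison [BGJ+26, Lemma 7]
$$c_k\le c_n+\tilde c_k,\qquad\tilde c_n\le2c_n.\tag{12}$$
For the first inequality, match $S$ optimally to an independent sample from $D$ and route $A_k$ through its partners. For the second, route two independent samples through $S$.

By (11), $T_{k-1}=T_k-\tilde c_k\le\big(1-\frac{1-o(1)}{2k}\big)T_k$. Fix $a\in(0,1)$ and multiply these inequalities over $an<k\le n$. With (11) and (12), this gives
$$T_{\lfloor an\rfloor}\le(\sqrt a+o(1))\,T_n\le(4\sqrt a+o(1))\,nc_n.$$

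Use (12) for $k\le an$. For larger $k$, use Lemma 10 and $\delta\le c_n$. For fixed $b\in(a,1]$ we obtain
$$\sum_{k\le bn}c_k\le\Big(a+4\sqrt a+\int_a^b(2\kappa-1)+o(1)\Big)\mathrm{OPT}.$$

Choose $a=1-\sqrt3/2$, so that $\sqrt a=(\sqrt3-1)/2$. By (6), the constant equals $\sqrt3+2\pi/3$ for $b=1$. This proves the bound for SOAR and Fair-Bias.

For $b=1/2$, the constant equals $2\sqrt3+\pi/3-3/2$. By Section 2,
$$\mathrm{EFB}\le2\sum_{k\le n/2}c_k+c_{\lceil n/2\rceil}.$$
The last term is at most $\frac2n\sum_kc_k=O(\mathrm{OPT}/n)$. This proves the bound for Empirical-Fair-Bias. ∎

## 7. Lower bounds

**Tightness in Theorem 1.** Take two points at distance $1$, put $n/2$ servers at each, and let $D=U_S$. Then $kc_k=\mathbb E|H-B|$. Here $H$ is the hypergeometric number of servers of $A_k$ at the first point, and $B\sim\mathrm{Bin}(k,1/2)$ is independent of $H$.

The difference $H-B$ has mean zero and variance $\frac k4\big(1+\frac{n-k}{n-1}\big)$. Suppose $k/n\to y\in(0,1]$. The central limit theorem and this variance bound give
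$$\frac{kc_k}{\sqrt n}\to\sqrt{\frac{y(2-y)}{2\pi}},\qquad\text{and hence}\qquad\frac{c_k}{c_n}\to\kappa(y).$$
By Fatou's lemma, $\liminf\mathrm{SOAR}/\mathrm{OPT}\ge\int_0^1\kappa=1+\pi/2$. ∎

**Tightness in Theorem 2.** For the same $D$, we have $k\tilde c_k=\mathbb E|B-B'|\sim\sqrt{k/\pi}$, where $B'$ is an independent copy of $B$. Hence $T_n/(n\tilde c_n)\to2$. ∎

**Proof of Theorem 4.** Take a star with $n$ unit-length edges and one server at each leaf. A request is at the centre with probability $p=1-\ln2$, and otherwise at a uniformly random leaf. (Taking $p=0$ instead recovers the bound $e/2$ of [BGJ+26].)

A request at the centre costs $1$. With probability $(1-p)(t-1)/n$, request $t$ lands on a leaf whose server is already used, and then it costs $2$. So every online algorithm has expected cost at least
$$pn+(1-p)(n-1)\ge n-1.$$

Offline, match one request locally at every requested leaf. Suppose $Z$ leaves receive no request and $C$ requests are at the centre. The remaining $Z$ requests cost $C+2(Z-C)=2Z-C$. Therefore
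$$\mathrm{OPT}\le2n\Big(1-\frac{1-p}n\Big)^n-pn\le n\,(2e^{p-1}-p)=n\ln2.$$
The ratio is at least $(1-1/n)/\ln2$. ∎
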